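# Algorithmic Information Design in Singleton Congestion Games: How Far Can One Beat Full Revelation?

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a singleton congestion game with $N$ agents and $R$ resources, announcing the state of nature is an $N$-approximation to optimal signaling. Zhou, Nguyen and Xu gave exact algorithms for constant $R$. For unbounded $R$, they proved that public signaling is NP-hard to approximate within $1+\frac1{5N}$, whichever equilibria are selected.

We raise this equilibrium-oblivious bound to $N^{1-\epsilon}$, and to $N/\rho(N)$ for every computable $\rho\to\infty$ if $\mathrm{FPT}\ne\mathrm{W}[1]$. This is tight, because we achieve ratio $\epsilon N$ in polynomial time for every fixed $\epsilon>0$. With asymmetric action sets, ratio $N-N^\epsilon$ is NP-hard both for private signaling and for public signaling with optimistic equilibrium selection. Full revelation is therefore asymptotically optimal for these problems. Finally, both public and private signaling are W[1]-hard in $R$, even in symmetric games and even at ratio $N^{1-\epsilon}$.

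## 1 Introduction

A platform that directs drivers to districts or jobs to servers usually knows more about current conditions than its users do. By choosing what to disclose, it influences where they go and how much they congest one another. This is a problem of information design [12]. The platform may make one *public* announcement, or send each user a *private* message.

Zhou, Nguyen and Xu [16] studied both options in atomic singleton congestion games (SCGs), with the goal of minimizing social cost. Their Theorems 1 and 2 compute optimal public and private schemes in polynomial time when the number $R$ of resources is constant. Their Theorem 3 shows that, for unbounded $R$, public signaling is NP-hard to approximate within $1+\frac1{5N}$. This hardness is *equilibrium-oblivious*: it persists when the algorithm is credited with its best equilibria and the benchmark is charged for its worst.

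These results leave open every ratio between $1+\frac1{5N}$ and $N$, including the possibility of an approximation scheme. They also leave open whether $R$ must appear in the exponent of the running time. We address both questions.

### 1.1 A motivating example

There are two resources. Resource $o$ always costs $1+\eta$, for a small $\eta>0$. Resource $B$ is free for up to $N-1$ agents. With $N$ agents, it costs each of them $1$ in the usual state and $2$ in a rare state of probability $\eta$.

If the usual state is announced, everybody takes $B$ and the social cost is $N$. If nothing is announced, the last place on $B$ has expected cost $1+\eta$. One agent is then willing to take $o$, and the social cost is $1+\eta$.

Thus a rare state can save a factor of almost $N$ by persuading very few agents to move. Our reductions make that act of persuasion computationally hard. Our algorithms exploit the fact that, for public signals, a saving of order $N$ must have a simple explanation.

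### 1.2 Overview of results and techniques

In the table, $\epsilon>0$ is any constant and $\rho$ is any computable function tending to infinity. Ratios are NP-hard unless another assumption is named.

| Problem | Achievable in polynomial time | Intractable |
|---|---|---|
| Public, symmetric, optimistic or oblivious | $\epsilon N$ (Theorem 1) | $N^{1-\epsilon}$; $N/\rho(N)$ if FPT $\neq$ W[1] (Theorem 3) |
| Public, general, oblivious | $\epsilon N$ (Theorem 2) | as above |
| Public, general, optimistic | $N$ | $N-N^\epsilon$ (Theorem 6) |
| Private, general | $N$ | $N-N^\epsilon$ (Theorem 6) |
| Private, symmetric | $N$ | $N^{1-\epsilon}$; $(\frac12-\epsilon)N$ under Almost-ETH (Theorem 4) |

Almost-ETH is stated in Section 2.3. Under it, private signaling in symmetric games is harder to approximate than public signaling, which reverses the pattern known without externalities [7].

Theorems 3 and 5 show that $R$ cannot be removed from the exponent unless $\mathrm{FPT}=\mathrm{W}[1]$. Under Almost-ETH, the exponent $O(R)$ cannot be lowered to $O(R^{1-\gamma})$. (The running time in [16, Theorem 1] is printed as $\mathrm{poly}(N,2^{R(R-1)})$. Its proof enumerates about $N^R$ configurations, so the degree of that polynomial depends on $R$.)

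The main obstacle for private signaling is that hardness of the dual separation problem, shown in [16, Proposition 1], does not imply hardness of the problem itself. We overcome it by adding states in which the planner can buy slack in a single obedience constraint at a price of our choice.

**What is not settled here.** For symmetric private signaling, we locate the best leading constant only between $\frac12$ and $1$. Our reductions use general nondecreasing costs, and the symmetric ones use many states. We make no claim about affine costs or about the single-state symmetric conjecture of [16].

### 1.3 Further related work

Bhaskar et al. [2] showed that the ratio $4/3$ of full revelation is optimal for public signaling in nonatomic affine routing. Theorem 6 has the same flavor. Griesbach et al. [8] found tractable nonatomic cases, and Nachbar and Xu [14] related the value of signaling to the price of anarchy. For SCGs, Castiglioni et al. proved hardness of optimal coarse correlated equilibria with asymmetric agents [4] and inapproximability of Stackelberg equilibria [5].

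Several ingredients come from earlier work. The test comparing the posterior mass of a vertex with that of its neighbors is from Dughmi and Xu [7] and is also used in [16]. The Lagrangian in Section 4.3 is the deviation-adjusted welfare of Jiang and Leyton-Brown [11]. The appendix was inspired by Harvey and van der Hoeven's reduction from matrix transposition to integer multiplication [9].

## 2 Preliminaries

### 2.1 Singleton congestion games and greedy equilibria

Agent $i\in[N]$ picks a resource $a_i$ from a nonempty set $A_i\subseteq[R]$. The game is *symmetric* if every $A_i=[R]$. A profile determines a *configuration* $\mathbf n$ of loads, and configurations that arise this way are *feasible*.

A state $\theta\in\Theta$ is drawn from a prior $\mu$. Each agent on $r$ pays $c_r^\theta(n_r)$, where $c_r^\theta$ is nonnegative and nondecreasing. The social cost is $\mathrm{SC}^\theta(\mathbf n)=\sum_r n_rc^\theta_r(n_r)$. Costs are given as rational tables, and $|I|$ denotes the input size.

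Every function of the state extends linearly to distributions $p$ on $\Theta$, which defines $c^p_r$ and $\mathrm{SC}^p$. As in [16], an *equilibrium under $p$* is a pure Nash equilibrium for $c^p$.

The *slot* $(r,j)$ has cost $c_r^p(j)$. Let $\prec_p$ order slots lexicographically by $(c_r^p(j),j,r)$. The sets of slots that can be matched to distinct eligible agents form a transversal matroid. Its greedy basis for $\prec_p$ uses an initial segment of each resource's slots, so it defines a feasible configuration $\bar{\mathbf n}(p)$, computable in polynomial time. Optimality of the greedy basis gives, for $\mathbf n=\bar{\mathbf n}(p)$ and $s\ne r$,

$$\mathbf n-\mathbf e_s+\mathbf e_r\text{ is feasible}\quad\Longrightarrow\quad(s,n_s)\prec_p(r,n_r+1).\tag{1}$$

Hence any profile with this configuration is an equilibrium, which we call *greedy*.

A greedy equilibrium minimizes Rosenthal's potential $\Phi(\mathbf n)=\sum_r\sum_{j\le n_r}c_r^p(j)$ [15]. Since $\Phi\le \mathrm{SC}\le N\Phi$, it costs at most $N$ times any profile. So full revelation with greedy equilibria is an $N$-approximation for every problem below.

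### 2.2 Signaling schemes and approximation

A public scheme writes $\mu$ as a convex combination of posteriors. Let $\mathrm{OPT}_{\rm best}$ and $\mathrm{OPT}_{\rm worst}$ be the infimum of its expected cost when every posterior is evaluated at its best or its worst equilibrium, respectively.

An algorithm outputs a scheme and an equilibrium for each signal. It is an *optimistic* $\alpha$-approximation if its cost is at most $\alpha\,\mathrm{OPT}_{\rm best}$, and an *oblivious* one if its cost is at most $\alpha\,\mathrm{OPT}_{\rm worst}$. In symmetric games best equilibria are computable in polynomial time [10], so hardness of the latter task is exactly the notion of [16, Definition 1]. Ratios below $1$ are read as $1$.

For a set $\mathcal A$ of profiles, let $\mathrm{LP}(\mathcal A)$ minimize $\sum_{\theta,a}x_{\theta a}\mathrm{SC}^\theta(a)$ over $x\ge0$, subject to $\sum_{a\in\mathcal A}x_{\theta a}=\mu_\theta$ and

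$$\sum_\theta x_{\theta a}\big[c_r^\theta(n_r(a)+1)-c^\theta_{a_i}(n_{a_i}(a))\big]\ge0\qquad(a\in\mathcal A,\ i\in[N],\ r\in A_i\setminus\{a_i\}).$$

Signals sharing an equilibrium can be merged, so this program finds the best public scheme whose equilibria lie in $\mathcal A$.

A private scheme is a Bayes correlated equilibrium [1]. It recommends a random profile in each state and must be *obedient*: no agent gains by deviating, given her own recommendation. Its least cost is $\mathrm{OPT}_{\rm priv}$. For $r\ne r'$, define the *slack*

$$\Delta^\theta_{rr'}(\mathbf n)=n_r\big[c^\theta_{r'}(n_{r'}+1)-c^\theta_r(n_r)\big].$$

In a symmetric game, a distribution of $(\theta,\mathbf n)$ with marginal $\mu$ comes from an obedient scheme exactly when

$$\mathbb E\,\Delta^\theta_{rr'}(\mathbf n)\ge0\quad\text{for all }r\neq r'.\tag{2}$$

For necessity, sum the obedience constraints over agents. For sufficiency, assign agents to the configuration uniformly at random.

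Our reductions create gaps in optimal values, so they apply to any output format whose cost can be evaluated efficiently.

### 2.3 Complexity assumptions

The $k$-Clique problem is NP-hard and W[1]-hard [6]. *Almost-ETH* [13] asserts that, for every $\gamma>0$, 3-SAT with $s$ clauses has no $O(2^{s^{1-\gamma}})$-time algorithm. We do not assume the original Exponential Time Hypothesis, which [13] reports as refuted.

Manurangsi [13] proved that, under Almost-ETH, for every constant $\epsilon\in(0,1)$, no polynomial-time algorithm distinguishes graphs with a $k$-clique from graphs in which every $k$ vertices span at most $\epsilon\binom k2$ edges.

**Observation 1.** *Suppose that, for every $k\le s^{1/5}$, 3-SAT with $s$ clauses reduces in time $2^{O(s/k)}$ to instances of a problem with $R=O(k)$. Under Almost-ETH, the problem has no $2^{\mathrm{poly}(R)}|I|^{O(R^{1-\gamma})}$-time algorithm for any $\gamma\in(0,1)$.*

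Indeed, taking $k=\lfloor s^\beta\rfloor$ for a small constant $\beta>0$ would solve 3-SAT in time $2^{O(s^{1-\beta\gamma})}$.

In *Multicolored Independent Set*, a graph has vertex set $V=[k]\times[\nu]$ and each class $V_i=\{i\}\times[\nu]$ is a clique. The question is whether it has an independent set of size $k$. The $k$-Clique problem on $\nu$ vertices reduces to it with the same $k$ and $\nu$ [3].

3-SAT also reduces to it, with $\nu=2^{O(s/k)}$. Split the clauses evenly into $k$ groups, and let class $i$ list the satisfying assignments of group $i$, repeating entries to equalize sizes. Join inconsistent assignments from different classes.

## 3 Beating full revelation with public signals

### 3.1 Symmetric games

**Theorem 1.** *For symmetric SCGs and every integer $1\le k\le N$, an optimistic $N/k$-approximate public scheme can be computed in time $\mathrm{poly}\big(|I|,\binom{R+k}{k}\big)$.*

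Constant $k$ gives ratio $\epsilon N$. Taking $k=N$ recovers the exact algorithm of [16] for symmetric games with constant $R$.

*Proof.* Let $\mathcal A$ contain one profile for each configuration $\mathbf n$ such that $\sum_r(n_r-\bar n_r(\theta))^+<k$ for some state $\theta$. Counting the positive and negative parts of the difference gives $|\mathcal A|\le|\Theta|\binom{R+k}k^2$. We solve $\mathrm{LP}(\mathcal A)$.

By symmetry, $\bar{\mathbf n}(\theta)$ consists of the first $N$ slots in $\prec_\theta$. Let $\lambda_\theta$ be the cost of the last of them. Suppose $\mathbf n$ is not represented in $\mathcal A$. In every state $\theta$, at least $k$ agents then use resources with $n_r>\bar n_r(\theta)$, and each pays at least $\lambda_\theta$. Therefore

$$\mathrm{SC}^\theta(\bar{\mathbf n}(\theta))\le N\lambda_\theta\le\tfrac Nk\,\mathrm{SC}^\theta(\mathbf n).$$

Take an optimal scheme. Whenever it would send a signal whose configuration is not represented, reveal the state and use its greedy equilibrium instead. The result is feasible for $\mathrm{LP}(\mathcal A)$ and costs at most $N/k$ times as much. ∎

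### 3.2 Arbitrary action sets

**Theorem 2.** *For arbitrary SCGs and every integer $k\ge1$, an oblivious $(1+2N/k)$-approximate public scheme can be computed in time $|I|^{O(k)}$.*

Taking $k=\lceil4/\epsilon\rceil$ gives ratio $\epsilon N$ when $N\ge2/\epsilon$. For smaller $N$, we can put all profiles in $\mathcal A$.

*Proof.* **Step 1: the algorithm.** Fix a set of at most $3k$ states. The hyperplanes $c^q_r(j)=c^q_{r'}(j')$ cut the simplex of distributions $q$ on this set into $(NR)^{O(k)}$ faces, and $\prec_q$ is constant on each face. The faces can be listed by inserting the hyperplanes one at a time and using linear programming. Let $\mathcal A$ contain a greedy equilibrium for every face of every such simplex, and solve $\mathrm{LP}(\mathcal A)$.

Fix any posterior $p$, and put $\mathbf n=\bar{\mathbf n}(p)$ and $S=\mathrm{SC}^p(\mathbf n)$. The worst equilibrium under $p$ costs at least $S$. So it suffices to split $p$ into posteriors of support at most $3k$ whose greedy equilibria cost at most $(1+2N/k)S$.

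**Step 2: splitting the posterior.** Give resource $r$ the weight $n_rc^p_r(n_r)$. Start with singleton groups, and merge two groups whenever their total weight is at most $S/k$. Fewer than $2k$ groups remain, since otherwise $k$ disjoint pairs of groups would weigh more than $S$.

Call $r$ *heavy* if $N/k<n_r<N$. There are fewer than $k$ heavy resources.

Consider the polytope of distributions $q$ that agree with $p$ on each group total $\sum n_rc_r^q(n_r)$, and on $c_r^q(n_r+1)$ for each heavy $r$. It contains $p$ and is defined by nonnegativity and at most $3k$ equations. Hence $p$ is a convex combination of vertices $q$ of support at most $3k$. Each satisfies $\mathrm{SC}^q(\mathbf n)=S$.

**Step 3: bounding the cost.** Fix such a $q$. Let $\mathbf n'=\bar{\mathbf n}(q)$ and $X=\{r:n'_r>n_r\}$. Take profiles $a,a'$ realizing $\mathbf n,\mathbf n'$, and draw an arc $a_i\to a_i'$ for each agent. Decompose the arcs into cycles and paths, so that $(n_s-n'_s)^+$ paths start at $s$ and $(n'_r-n_r)^+$ paths end at $r$.

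Consider a path from $s$ to $r$. Moving only its agents shows that $\mathbf n-\mathbf e_s+\mathbf e_r$ and $\mathbf n'+\mathbf e_s-\mathbf e_r$ are feasible. By (1),

$$(s,n_s)\prec_p(r,n_r+1),\qquad(r,n_r+1)\preceq_q(r,n'_r)\prec_q(s,n'_s+1)\preceq_q(s,n_s).\tag{3}$$

In particular $c_r^q(n_r')\le c_s^q(n_s)$. Charging each path to its start gives

$$\sum_{s\notin X}n'_sc_s^q(n'_s)+\sum_{r\in X}(n'_r-n_r)c^q_r(n'_r)\le\sum_{s\notin X}n_sc^q_s(n_s)\le S.\tag{4}$$

The rest of $\mathrm{SC}^q(\mathbf n')$ is $\sum_{r\in X}n_rc_r^q(n'_r)$. By (4), resources with $n_r\le N/k$ contribute at most $(N/k)S$ to it.

Any other $r\in X$ is heavy. Take a path ending at $r$, with start $s$. If $s$ formed a singleton group, the slots $(s,n_s)$ and $(r,n_r+1)$ would each cost the same under $p$ and $q$. They would then be ordered in the same way, contrary to (3). So $s$ lies in a merged group, and $c_r^q(n'_r)\le c_s^q(n_s)\le S/k$. Heavy resources therefore contribute at most $NS/k$, which completes the bound. ∎

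## 4 Hardness of symmetric SCGs

### 4.1 Tight equilibrium-oblivious hardness of public signaling

**Theorem 3.** *Fix $\epsilon,\gamma\in(0,1)$. The following hold for oblivious approximation of public signaling in symmetric SCGs.*

*(a) Ratio $N^{1-\epsilon}$ is NP-hard.*

*(b) Unless $\mathrm{FPT}=\mathrm{W}[1]$, ratio $N/\rho(N)$ is impossible in polynomial time for every computable $\rho\to\infty$.*

*(c) Ratio $N^{1-\epsilon}$ is impossible in time $f(R)\,\mathrm{poly}(|I|)$ for computable $f$, unless $\mathrm{FPT}=\mathrm{W}[1]$. Under Almost-ETH, it is impossible in time $2^{\mathrm{poly}(R)}|I|^{O(R^{1-\gamma})}$.*

*Proof.* We reduce from Multicolored Independent Set in two ways, one with $K=k$ and one with $K=k(\nu+1)$. Let $N>K$, $\xi=1/(K+3)$ and $\eta=\xi/(k\nu N)$.

**Step 1: states and tests.** The states are $0$, with prior weight $1$, and the vertices, each with weight $\eta$. The prior is obtained by normalizing. Put $C=k+2$, $\omega(0)=\eta$, and $\omega(v)=1$ for $v\in V$. Define

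$$t_v(\theta)=\omega(\theta)+C\big(\mathbf 1[\theta\text{ is a neighbor of }v]-\mathbf 1[\theta=v]\big).$$

Since $\omega(p)>0$, the inequality $t_v(p)\le0$ forces $p_v$ to exceed the mass of each neighbor of $v$. So $\{v:t_v(p)\le0\}$ is independent for every $p$.

Conversely, let $J$ be an independent set of size $k$, and let $p^J$ be the prior conditioned on $\{0\}\cup J$. Then $\omega(p^J)=(k+1)\eta/(1+k\eta)$, and $t_v(p^J)=-\eta/(1+k\eta)<0$ for every $v\in J$.

**Step 2: resources.** We build *small* resources, with all costs at least $1-\xi$, that have two properties.

1. Under any posterior, at most $K$ of their slots cost at most $1$. In a no-instance, fewer than $K$ do.
2. Under $p^J$, there are $K$ slots costing strictly less than $1$.

Below, $\delta>0$ is small enough that every perturbation of $1$ has absolute value at most $\xi$.

*Construction A ($K=k$).* Each vertex $v$ is a resource. Its first slot costs $1+\delta t_v(\theta)$, and its other slots cost $2$. Both properties follow from Step 1.

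*Construction B ($K=k(\nu+1)$).* Each class $i$ has two resources, $i^+$ and $i^-$. Let $x_i(\theta)=j$ if $\theta=(i,j)$, and $x_i(\theta)=0$ if $\theta\notin V_i$. Put $y_{ij}=j\omega-(k+1)x_i$. For $j\in[\nu]$, set

$$c_{i^+}(j)=1+\delta\big(t_{(i,j)}+2Cy_{ij}\big),\qquad c_{i^-}(\nu+1-j)=1+\delta\big(t_{(i,j)}-2Cy_{ij}\big).$$

Later slots cost $2$. These costs are nondecreasing, because $y_{i,j+1}-y_{ij}=\omega$ and $|t_v-\omega|\le C\omega$ in every state. Moreover,

$$c_{i^+}(j+1)+c_{i^-}(\nu+1-j)\ge2+2\delta\omega>2\quad(j<\nu),$$

$$c_{i^+}(j)+c_{i^-}(\nu+1-j)=2+2\delta t_{(i,j)}.$$

By the first relation, at most $\nu+1$ slots of the pair cost at most $1$. By the second, if $\nu+1$ slots do, then $t_{(i,j)}(p)\le0$ for some $j$. This proves property 1.

If $(i,j)\in J$, then $y_{ij}(p^J)=0$. So the first $j$ slots of $i^+$ and the first $\nu+1-j$ slots of $i^-$ cost less than $1$. This proves property 2.

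**Step 3: the gap.** Add a resource $B$ that, in every state, costs $0$ up to load $N-K$ and $1$ above it. No agent pays more than $1$ in any equilibrium.

In a no-instance, fewer than $K$ agents use small resources in any equilibrium under any posterior. Everyone on $B$ then pays $1$, so $\mathrm{OPT}_{\rm best}\ge(1-\xi)N$.

In a yes-instance, announce whether $\theta\in\{0\}\cup J$. Consider any equilibrium under $p^J$. If fewer than $K$ agents used small resources, an agent on $B$ would pay $1$ and could improve by property 2. So exactly $K$ do, and the cost is at most $K$. The other signal has probability at most $k\nu\eta$ and cost at most $N$. Hence $\mathrm{OPT}_{\rm worst}\le K+\xi$.

Since $K+\xi<(1-\xi)(K+1)$, an oblivious $N/(K+1)$-approximation decides the instance.

For (a), use Construction A with $N=\lceil(K+1)^{1/\epsilon}\rceil$. For (b), use it with the least $N>k$ satisfying $\rho(N)\ge k+1$, which depends only on $k$. For (c), use Construction B with $N=\lceil(K+1)^{1/\epsilon}\rceil$. It has $R=2k+1$ and size $\mathrm{poly}(k\nu)$, so W[1]-hardness and Observation 1 apply. ∎

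**Remark.** Both constructions preserve the parameter linearly. An exponent $o(k)$ in Theorem 1, or an exponent $o(R)$ for exact public signaling, would solve $k$-Clique in time $f(k)\nu^{o(k)}$.

### 4.2 Private signaling with many resources

**Theorem 4.** *Fix $\epsilon\in(0,\frac12)$. Private signaling in symmetric SCGs is NP-hard to approximate within $N^{1-\epsilon}$. Under Almost-ETH, it has no polynomial-time $(\frac12-\epsilon)N$-approximation.*

The following lemma transfers any gap for Densest $k$-Subgraph to private signaling.

**Lemma 1.** *Let $\kappa$ be the largest number of edges spanned by $k$ vertices of a graph $(V,E)$. Given integers $T>K\ge1$ and a rational $0<\eta\le1/(K+1)$, one can build, in time polynomial in the input and $T$, a symmetric SCG with $N=kT+K$ agents such that*

$$\mathrm{OPT}_{\rm priv}\ge(1-\eta)\Big(1-\frac\kappa K\Big)\frac N2,\qquad\text{and}\qquad\mathrm{OPT}_{\rm priv}\le1+\eta K\ \text{ if }\kappa\ge K.$$

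*Proof.* Add isolated vertices so that $V$ is a field of prime order $\nu$. The resources are the vertices and all unordered pairs of vertices. Put $\delta=\eta K/(2(1-\eta))\le\frac12$.

With probability $1-\eta$, the state is a uniformly random pair $e=\{u,v\}$, called a *main* state. Here $u$ is free up to load $\lfloor(N-1)/2\rfloor$, $v$ is free up to load $\lceil(N-1)/2\rceil$, and each costs $1$ beyond that. Resource $e$ costs $1+\delta$. All other resources cost $N$.

With probability $\eta$, the state is a uniformly random affine bijection $\pi$ of $V$, called a *rare* state. Here every vertex is free up to load $T$ and costs $1$ beyond it. A pair in $\pi(E)$ costs $\frac12$ at load $1$. All other slots of pairs cost $1$.

*Lower bound.* Let $F=\sum_e\sum_{u\in e}\Delta_{eu}$. In main state $e$, we have $F\le-2\delta n_e$. In a rare state, a pair contributes at most $1$ to $F$. Its contribution is positive only if it lies in $\pi(E)$ and both its vertices have load at least $T$. At most $k$ vertices have such a load, so $F\le\kappa$.

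By (2), $\mathbb EF\ge0$. Conditional on a main state, its own pair is therefore used with probability at most $\eta\kappa/(2\delta(1-\eta))=\kappa/K$. When that pair is unused, either someone pays $N$ or one of $u,v$ is overloaded. In both cases the social cost is at least $N/2$.

*Upper bound.* Fix $k$ vertices and $K$ edges among them. In rare state $\pi$, put $T$ agents on the image of each chosen vertex and one agent on the image of each chosen edge. In main state $e$, fill the free slots and put the last agent on $e$. Agents on vertices always pay $0$, so they are obedient.

Affine bijections are 2-transitive. So each pair $e$ is used in a rare state with probability $\eta K/\binom\nu2$, and in its main state with probability $(1-\eta)/\binom\nu2$. Consequently,

$$\binom\nu2\mathbb E\Delta_{eu}=\frac{\eta K}2-(1-\eta)\delta=0\qquad\text{for }u\in e,$$

$$\binom\nu2\mathbb E\Delta_{er}\ge(1-\eta)(N-1-\delta)-\frac{\eta K}2\ge0\qquad\text{for every other }r\neq e.$$

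The scheme is obedient and costs $(1-\eta)(1+\delta)+\eta K/2\le1+\eta K$. ∎

*Proof of Theorem 4.* Take $K=\binom k2$ and $\eta=\epsilon/(K+1)$. With a $k$-clique the optimum is at most $2$, and without one it is at least $N/(4K)$. Choosing $T$ so that $N^\epsilon>8K$ proves NP-hardness.

Also, $(1-2\epsilon)(1+\eta K)<(1-\eta)(1-\epsilon)$. So a $(\frac12-\epsilon)N$-approximation distinguishes $\kappa=K$ from $\kappa\le\epsilon K$, contrary to the result of [13] quoted in Section 2.3. ∎

### 4.3 Private signaling with few resources

**Theorem 5.** *Fix $\epsilon,\gamma\in(0,1)$. Unless $\mathrm{FPT}=\mathrm{W}[1]$, private signaling in symmetric SCGs has no $N^{1-\epsilon}$-approximation in time $f(R)\,\mathrm{poly}(|I|)$ for computable $f$. Under Almost-ETH, it has none in time $2^{\mathrm{poly}(R)}|I|^{O(R^{1-\gamma})}$. Both statements hold with $O(R^2)$ states.*

An instance of *List Equations* consists of $A\in\mathbb Z^{m\times m}$, $b\in\mathbb Z^m$, and lists $D_1,\dots,D_m$ of even integers. It asks for $v\in\prod_iD_i$ with $Av=b$ and $\sum_iv_i=0$. Let $U\ge m$ bound the absolute values of all its numbers. The next lemma is proved in the appendix.

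**Lemma 2.** *The $k$-Clique problem on $\nu$ vertices reduces in polynomial time to List Equations with $m=O(k^2)$ and $U=\mathrm{poly}(\nu)$. For $k\le s^{1/5}$, 3-SAT with $s$ clauses reduces in time $2^{O(s/k)}$ to List Equations with $m=3k+1$ and $U=2^{O(s/k)}$.*

*Proof of Theorem 5.* We build a game of size $\mathrm{poly}(U)$ with $R=2m+2$ in which an $N^{1-\epsilon}$-approximation decides List Equations. Lemma 2 and Observation 1 then give the theorem.

**Step 1: a bilinear objective.** For $v,x\in\prod_iD_i$, let

$$\Psi(v,x)=\Gamma\|v-x\|^2+(Av-b)\cdot(Ax-b)-mU^2\Big(\sum_iv_i\Big)\Big(\sum_jx_j\Big).$$

Here the integer $\Gamma=\mathrm{poly}(U)$ exceeds the largest possible sum of the absolute values of the last two terms.

Suppose $\sum v_i+\sum x_j=0$. Then $\Psi=0$ if $v=x$ is a solution, and $\Psi\ge1$ otherwise. The only monomials of $\Psi$ involving two variables are $-w_{ij}v_ix_j$, where

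$$w_{ij}=2\Gamma\,\mathbf 1[i=j]+mU^2-(A^\top A)_{ij}\ge0.$$

**Step 2: realizing $\Psi$ as a Lagrangian.** Put $L=100U^2$, $M=2mL$ and $\Lambda=3M$. We first describe an auxiliary game with $M$ agents and nondecreasing costs $h$ that may be negative. Its resources are $P=\{p_1,\dots,p_m\}$, $Q=\{q_1,\dots,q_m\}$ and $d$. For an $\eta>0$ chosen below, put $z_{ij}=\eta w_{ij}$ and

$$\mathcal L^\theta(\mathbf n)=\mathrm{SC}^\theta(\mathbf n)-\sum_{i,j}z_{ij}\Delta^\theta_{q_ip_j}(\mathbf n),$$

where costs and slacks are computed from $h$.

The first state is called $*$. A load $y$ on $p_i$ or $q_i$ is *listed* if $y-L\in D_i$. For $r\in P\cup Q$ and numbers $\phi_r(y)\in[-1,1]$ chosen below, define

$$\hat h_r(y)=\begin{cases}(\phi_r(y)-L^2)/y&\text{if $y$ is listed},\\ y-2L+\frac12&\text{otherwise}.\end{cases}$$

In state $*$, let $h_r=\hat h_r$ on $P$, $h_r=\hat h_r/2$ on $Q$, and $h_d=\Lambda$.

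For listed $y$, we have $|\hat h_r(y)-(y-2L)|=|\phi_r(y)-(y-L)^2|/y\le\frac12$. So $\hat h_r$ is nondecreasing, and $|\hat h_r|\le M$ on $[M]$. Slacks within $P\cup Q$ thus have absolute value at most $2M^2$.

Call a configuration *listed* if $n_d=0$ and all other loads are listed. Write $n_{q_i}=L+v_i$ and $n_{p_j}=L+x_j$, so that $\sum v_i+\sum x_j=0$. Since the lists are even, $n_{p_j}+1$ is not listed. With $\ell_*=-\frac32mL^2$ and $Z_i=\sum_jz_{ij}$, we obtain

$$\mathcal L^*(\mathbf n)-\ell_*=\sum_j\phi_{p_j}(L+x_j)+\sum_i\frac{1+Z_i}2\phi_{q_i}(L+v_i)-\eta\,G(v,x),$$

$$G(v,x)=\sum_{i,j}w_{ij}\Big[(L+v_i)\big(x_j-L+\tfrac32\big)+\tfrac{L^2}2\Big].$$

The two-variable monomials cancel in $\Psi+G$. So $\Psi+G=\sum_i\alpha_i(v_i)+\sum_j\beta_j(x_j)$, where each $\alpha_i$ and $\beta_j$ is bounded by $\mathrm{poly}(U)$ on its list. Set

$$\phi_{p_j}(L+x_j)=\eta\beta_j(x_j),\qquad\phi_{q_i}(L+v_i)=\frac{2\eta\alpha_i(v_i)}{1+Z_i}.$$

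Choose $\eta=1/\mathrm{poly}(U)\le1$ so that $|\phi|\le1$ and $2M^2\sum z_{ij}\le1$. Then $\mathcal L^*=\ell_*+\eta\Psi$ on listed configurations.

The quantity $y\hat h_r(y)+L^2$ is at least $-1$ at listed loads. At every other load, including $0$, it equals $(y-L)^2+y/2\ge L/4$. Also $\Lambda\ge L/8$. So every unlisted configuration has $\mathcal L^*-\ell_*\ge L/8-2m-1\ge\eta$. We conclude:

- In a no-instance, $\mathcal L^*\ge\ell_*+\eta$ for every configuration.
- In a yes-instance, some listed configuration $\mathbf n^*$ has $\mathcal L^*=\ell_*$.

In the second case, put $\sigma_{ij}=-\Delta^*_{q_ip_j}(\mathbf n^*)$. Then $0<\sigma_{ij}\le2M^2$. Indeed, an agent on $q_i$ pays at least $-(L+U+1)/2$ and would pay at most $U-L+\frac32$ on $p_j$.

**Step 3: selling slack.** We add states in which costs do not depend on loads.

- In *market state* $(i,j)$, the resources in $\{q_i\}\cup(P\setminus\{p_j\})$ cost $0$, resource $d$ costs $-z_{ij}\Lambda$, and the rest cost $\Lambda$. Each agent on $q_i$ or $d$ contributes $-z_{ij}\Lambda$ to $\mathcal L$, and every other agent contributes at least $0$. So the minimum of $\mathcal L$ is $\ell_\theta=-z_{ij}\Lambda M$.
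- Each $r\in P\cup Q$ has a *free state*, in which $r$ costs $0$. If $r\in Q$, all of $P$ also costs $0$. The rest cost $\Lambda$. No slack from $Q$ to $P$ is positive, so the minimum of $\mathcal L$ is $\ell_\theta=0$, attained by putting everyone on $r$.
- In the *tax state*, every resource costs $\Lambda+\tau$, so $\mathcal L$ always equals $\ell_\theta=M(\Lambda+\tau)$.

Define $\tau>0$ by $M\tau=\sum_{\theta\ne\mathrm{tax}}(M\Lambda-\ell_\theta)$. Then $\sum_\theta(M\Lambda-\ell_\theta)=0$. The prior is uniform on these $m^2+2m+2$ states.

Let $H=\mathrm{poly}(U)$ bound all $|h|$ and all $|M\Lambda-\ell_\theta|+1$, and put $\delta=1/(6H)$. The final game has $N>M$ agents and costs

$$c^\theta_r(y)=1+\delta h^\theta_r(\min\{y,M\}).$$

It has one more resource $B$, which costs $0$ up to load $N-M$ and $1+\delta\Lambda$ above it.

**Step 4: yes-instances.** Always put $N-M$ agents on $B$, where they pay $0$. Place the other $M$ agents as follows.

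- In state $*$, use $\mathbf n^*$.
- In market state $(i,j)$, put them all on $q_i$ with probability $\sigma_{ij}/(M\Lambda)$, and otherwise on $d$.
- In the free state of $r$, put them all on $r$.

These choices attain $\ell_\theta$ in each state. We sum expected slacks over these states, in units of $\delta$.

The total for $(q_i,p_j)$ is $-\sigma_{ij}+\sigma_{ij}=0$. Every other pair $(r,r')$ with $r\in P\cup Q$ and $r'\ne B$ gains $3M^2$ in the free state of $r$. It loses at most $2M^2$ in state $*$, and at most $\sum z_{ij}\sigma_{ij}\le1$ in the markets. Resource $d$ is used only where no deviation from it is cheaper.

It remains to handle deviations to $B$. The total $S_r$ for $(r,B)$ is nonnegative, since $h\le\Lambda$ outside the tax state. Because the totals from $Q$ to $P$ vanish,

$$\sum_rS_r=\sum_{\theta\neq\mathrm{tax}}(M\Lambda-\ell_\theta)=M\tau.$$

In the tax state, put all $M$ agents on $r$ with probability $S_r/(M\tau)$. This brings every $(r,B)$ total to zero and changes no total between resources other than $B$. So (2) holds, and $\mathrm{OPT}_{\rm priv}\le2M$.

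**Step 5: no-instances.** In the final game, let

$$F=\sum_{r\ne B}\Delta_{rB}+\sum_{i,j}z_{ij}\Delta_{q_ip_j},\qquad f_\theta=M\Lambda-\ell_\theta-\eta\mathbf 1[\theta=*].$$

Then $|f_\theta|\le H$ and $\sum_\theta f_\theta=-\eta$. There are three cases.

- If exactly $M$ agents avoid $B$, then $F=\delta(M\Lambda-\mathcal L^\theta)\le\delta f_\theta$.
- If more avoid $B$, moving to $B$ is free. Each such agent contributes at most $-1+3\delta H=-\frac12$ to $F$, so again $F\le\delta f_\theta$.
- If fewer avoid $B$, each contributes at most $4\delta H$, so $F\le\delta f_\theta+5\delta HM$.

An obedient scheme has $\mathbb EF\ge0$. So the third case has probability at least $\eta/(5HM|\Theta|)$, and in that case the social cost exceeds $N-M$. Hence $\mathrm{OPT}_{\rm priv}\ge(N-M)/\mathrm{poly}(U)$, where the polynomial does not depend on $N$. A suitable $N=\mathrm{poly}(U)$ makes this larger than $2MN^{1-\epsilon}$. ∎

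## 5 Optimality of full revelation in asymmetric SCGs

**Theorem 6.** *For every $\epsilon\in(0,1)$, it is NP-hard to approximate within $N-N^\epsilon$ either (a) optimistic public signaling, or (b) private signaling, even with a single state.*

*Proof.* Both reductions use $N_0$ agents whose only action is a resource $B$, together with polynomially many other agents. We choose a polynomial $N$ with $N-N_0\le N^\epsilon$. No-instances will cost at least $N_0+1$, and yes-instances at most $1+\eta\cdot\mathrm{poly}(N)$. For a small enough $\eta=1/\mathrm{poly}(N)$, the gap exceeds $N_0\ge N-N^\epsilon$.

**(a)** We reduce from Multicolored Independent Set. The states are $0$ and the vertices, with prior weights $1$ and $\eta$ respectively. The resources are as follows.

- $B$ costs $0$ up to load $N_0$ and $1$ above it.
- $o$ costs $1+2\eta$.
- For $i\in[k]$, resource $g_i$ costs $0$ at load $1$ and $1+\eta+2\cdot\mathbf 1[\theta\in V_i]$ above it.
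- Each vertex $v$ costs $(2\nu N/\eta)\mathbf 1[\theta=v]$ at every load.

For each $i$, a *guard* has actions $\{g_i,B\}$. One agent $y$ has actions $\{o,g_1,\dots,g_k\}$. Each edge has an agent whose actions are its endpoints.

Suppose $J$ is an independent set of size $k$. Send one signal on $\{0\}\cup J$ and reveal every other state. Under that signal, put guard $i$ on $g_i$, put $y$ on $o$, and put each edge agent outside $J$. Every class has posterior mass $\eta/(1+k\eta)\ge\eta/2$, so this is an equilibrium, of cost $1+2\eta$. In a revealed state, nobody pays more than $2$ at equilibrium. The total is at most $1+2\eta+2Nk\nu\eta$.

In a no-instance, consider an equilibrium under any posterior $p$. If a guard uses $B$, the cost is at least $N_0+1$. Otherwise $y$ must use $o$, since a guard sharing a resource with $y$ would move to $B$. For $y$ to stay on $o$, every class must have mass at least $\eta/2$. So every class contains a vertex of mass at least $\eta/(2\nu)$. Two of these $k$ vertices are adjacent, and their edge agent pays at least $N$.

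**(b)** We reduce from $k$-Clique on a graph $(V,E)$ with $|V|>k\ge2$. Put $K=\binom k2$ and $T=|E|+1$. The resources are as follows.

- $B$ costs $0$ up to load $N_0$, costs $1$ at load $N_0+1$, and costs $2$ above that.
- $o$ costs $1+\eta$.
- $g$ costs $\eta$ up to load $K$ and $1$ above it.
- Each vertex costs $0$ up to load $T$ and $\eta$ above it.

There are $kT$ *fillers* with action set $V$. The agent of edge $\{u,v\}$ has actions $\{u,v,g\}$. Agent $x$ has actions $\{g,B\}$, and agent $y$ has actions $\{B,o\}$.

Suppose there is no $k$-clique, and consider an obedient scheme. For an edge agent, each endpoint weakly dominates $g$, and is strictly better when it holds fewer than $T$ other agents. So she is sent to $g$ only when both endpoints have load at least $T$. At most $k$ vertices have such a load, so fewer than $K$ edge agents ever use $g$.

Agent $x$ can thus always pay $\eta$ on $g$, and is never sent to $B$. Agent $y$ can then always pay $1$ on $B$, and is never sent to $o$. The cost is at least $N_0+1$.

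Suppose there is a $k$-clique. We mix two profiles.

In the first, each clique vertex holds $T$ fillers and the agents of clique edges use $g$. Every other edge agent uses an endpoint outside the clique. Agent $x$ uses $B$, and $y$ uses $o$. This is an equilibrium of cost at most $2N$, and $y$ would pay $2$ by deviating.

In the second, every edge agent uses an endpoint and the fillers take remaining free slots. This is possible because $|E|<T$ and $|V|>k$. Agent $x$ uses $g$, and $y$ uses $o$. The cost is $1+2\eta$. Everyone best responds except $y$, who would pay $1$ by deviating.

Use the first profile with probability $\eta$. The expected cost of $y$'s deviation is then exactly $1+\eta$, so the scheme is obedient. It costs at most $1+2\eta+2N\eta$. ∎

## Appendix A. Proof of Lemma 2

We may ignore the zero-sum and evenness requirements. To restore them, add one variable that occurs in no equation and whose list is a sufficiently long interval, then double all lists and $b$. Zero rows make $A$ square.

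**From Clique.** Use variables $u_i\in\{0,\dots,\nu-1\}$ for $i\in[k]$. For each $i<j$, use a variable $u_{ij}$ with list $\{a+\nu b:a\text{ and }b\text{ are adjacent}\}$, and impose $u_{ij}=u_i+\nu u_j$. Solutions are exactly ordered $k$-cliques.

**From 3-SAT.** By the standard linear-size transformation, assume that every variable occurs at most three times and every clause has at most three literals.

*Step 1: rows and columns.* Split the variables evenly into $k$ groups. The *type* of a clause is the tuple of groups of its literals, so there are at most $(k+1)^3$ types. Deal the clauses of each type evenly into $k$ clause groups. Index both kinds of groups by $0,\dots,k-1$.

The variables of group $i$ then have at most $\ell=O(s/k^2+k^3)=O(s/k^2)$ occurrences in clause group $j$. Encode the truth values of these occurrences by an integer $a_{ij}\in[0,2^\ell)$.

Call row $i$ *valid* if it gives equal values to all occurrences of each variable in group $i$. Call column $j$ *valid* if it satisfies clause group $j$. The formula is satisfiable exactly when a matrix $(a_{ij})$ with valid rows equals a matrix $(a'_{ij})$ with valid columns.

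Put $W=2^\ell k^k$. Introduce variables

$$X_i=\sum_ja_{ij}W^j,\qquad Y_j=\sum_ia'_{ij}W^i,$$

whose lists encode the valid rows and valid columns, respectively.

*Step 2: checking equality with $k$ more variables.* For $t\in[k]$ and $0\le d\le2k-2$, put

$$f_{td}=\sum_{i+j=d}a_{ij}t^i,\qquad g_{td}=\sum_{i+j=d}a'_{ij}t^{k-1-j}.$$

These are integers in $[0,W)$, and

$$\sum_i(tW)^iX_i=\sum_df_{td}W^d,\qquad\sum_jt^{k-1-j}W^jY_j=\sum_dg_{td}W^d.$$

Introduce a variable $Z_t$ with the equation

$$Z_t=\sum_i(tW)^iX_i+W^{2k-1}\sum_jt^{k-1-j}W^jY_j.$$

The equation forces the base-$W$ digits of $Z_t$ to be $f_{t0},\dots,f_{t,2k-2},g_{t0},\dots,g_{t,2k-2}$. Let the list of $Z_t$ consist of all integers in $[0,W^{4k-2})$ whose digits satisfy $t^{k-1}f_{td}=t^dg_{td}$ for every $d$.

For fixed $d$, this condition says that the polynomial $\sum_{i+j=d}(a_{ij}-a'_{ij})t^i$ vanishes at $t$. Its degree is less than $k$, so it vanishes for all $t\in[k]$ exactly when it is zero. Hence the system is solvable exactly when the formula is satisfiable.

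There are $3k$ variables before normalization. All numbers are at most $W^{O(k)}=2^{O(s/k)}$, and all lists can be enumerated within the same time bound. ∎
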